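# Noncompact quasi-Einstein manifolds with constant scalar curvature: dimension four and beyond T-flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complete four-dimensional $m$-quasi-Einstein manifold with $m>1$, constant scalar curvature and $\mu<0$ is rigid. No further curvature or compactness assumption is made. The same proof shows that complete four-dimensional expanding gradient Ricci solitons with constant scalar curvature are rigid. In all dimensions we prove a local rigidity criterion, and we extend the classification of $T$-flat manifolds by Costa, Ribeiro Jr and Santos to a larger class, which contains non-rigid manifolds with boundary.

## 1. Introduction

An *$m$-quasi-Einstein manifold* is a complete connected Riemannian manifold $(M^n,g)$, possibly with boundary, with a function $u$ such that
$$\nabla^2u=\frac um(\mathrm{Ric}-\lambda g),\qquad u>0\text{ in the interior},\qquad u=0\text{ on }\partial M .$$
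The quantity $\mu=u\Delta u+(m-1)|\nabla u|^2+\lambda u^2$ is constant. The manifold is *rigid* if it is Einstein or its universal cover is a product of Einstein manifolds.

**Standing assumptions.** We assume that $n\ge3$, $1<m<\infty$, $u$ is nonconstant, the scalar curvature $R$ is constant, and $\lambda\ne0$. (If $\lambda=0$, then $g$ is Ricci-flat [HPW2].)

The function $u$ has critical points exactly when $\lambda>0$, which is the compact case, or when $\mu<0$. In the second case $\lambda<0$ and $M$ is noncompact without boundary. The critical set is a submanifold, which we denote by $N$.

### Known results

He, Petersen and Wylie [HPW2] proved rigidity for $n=3$, found non-rigid four-dimensional solvable Lie groups, and raised the classification problem in higher dimensions.

Costa, Ribeiro Jr and Santos [CRS] listed all three-dimensional examples. In every dimension they classified the *$T$-flat* ones, that is, those for which $\mathrm{Ric}$ is a multiple of the identity on $\nabla u^\perp$. For $\mu<0$ they determined the possible values of $R$ and gave the examples $\mathbb H^{p+1}\times\mathbb H^q$, which are not $T$-flat.

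In the compact case, rigidity holds for $n=4$ by Costa, Ribeiro Jr and Zhou [CRZ]. Horácio [H] proved it when $N$ is totally geodesic, when $\dim N\le3$, and hence for $n=5$; see also Z. Cao [C]. The first of these results adapts a theorem of Li, Li, Ou, Qu, Wu and Zhou [L+] on shrinking solitons. The proofs in [H, L+] integrate over the compact set $N$, and the low-dimensional results use $\lambda>0$.

For four-dimensional gradient Ricci solitons with constant scalar curvature, Fernández-López and García-Río [FG] reduced the problem to $R=2\lambda$. Cheng and Zhou [CZ] settled the shrinking case. The Kähler case is known for both signs of $\lambda$ [H+].

### New results

The main theorem removes the $T$-flat hypothesis in dimension four when $\mu<0$. To my knowledge both parts are new.

**Theorem 1.**

(a) *If $n=4$ and $\mu<0$, then $M$ is rigid. Up to scaling, its universal cover is $E^k\times\mathbb H^{4-k}$ with $k\in\{0,2,3\}$. Here $\mathbb H^1=\mathbb R$, and $E^k$ is a point or a hyperbolic space with Einstein constant $\lambda=-(m+3-k)$. The potential is a multiple of $\cosh d(o,\cdot)$ for some $o\in\mathbb H^{4-k}$.*

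(b) *A complete four-dimensional expanding gradient Ricci soliton with constant scalar curvature is Einstein, or is covered, up to scaling, by $\mathbb H^2\times\mathbb R^2$ or $\mathbb H^3\times\mathbb R$.*

Under the standing assumptions, $\partial M=\emptyset$ forces $\mu\le0$. Thus **a four-dimensional example without boundary is rigid unless $\mu=0$**. The solvable examples of [HPW2] show that this exception is necessary.

The next theorem holds in all dimensions. It extends the criterion of [L+, H] to $\lambda<0$, where $N$ may be noncompact, and makes it local.

**Theorem 2.** *Suppose that $\lambda>0$ or $\mu<0$. If some nonempty open subset of $N$ is totally geodesic, then $M$ is rigid. In particular, $M$ is rigid if $\mathrm{Ric}$ has at most three distinct eigenvalues at each point, or if $\operatorname{tr}(\mathrm{Ric}^3)$ is constant.*

The last theorem allows every sign of $\mu$ and contains the $T$-flat classification of [CRS]. It drops the requirement that the large Ricci eigenspace be $\nabla u^\perp$.

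**Theorem 3.** *Let $M$ be simply connected, and suppose that at each point $\mathrm{Ric}$ has an eigenvalue of multiplicity at least $n-1$. Then either $M$ is $T$-flat and rigid, or, after scaling $g$ and $u$, we have $\lambda=-(m+n-2)$ and*
$$M=\mathcal J\times\mathbb R\times L^{n-2},\qquad g=dr^2+dx^2+u_r^2\,g_x,\qquad g_x=g_0(e^{2xS}\cdot,\cdot),$$
*where:*

- *$(\mathcal J,u,\epsilon)$ is $(\mathbb R,e^r,0)$ or $([0,\infty),\sinh r,-1)$;*
- *$(L,g_0)$ is complete, and $S$ is a symmetric trace-free endomorphism field on $L$ with $|S|^2=m+n-2$;*
- *$\mathrm{Ric}_{g_x}=\epsilon(n-3)g_x$ and $\operatorname{div}_{g_x}S=0$ for every $x$.*

*Conversely, all such data give non-rigid quasi-Einstein manifolds with constant scalar curvature. They exist without boundary exactly when $n\ge4$, and with boundary exactly when $n\ge5$.*

We do not classify all four-dimensional examples with $\mu\ge0$, and we do not settle the compact problem for $n\ge6$.

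The main new idea is in Section 4. We derive a pointwise differential inequality for the second fundamental form of the surface $N$. It shows that this form vanishes either everywhere or nowhere. In the second case its phase gives a lower bound for the spectrum of $N$, which contradicts Cheng's upper bound.

## 2. The level set equations

Put
$$\rho=\frac{(n-1)\lambda-R}{m-1},\qquad \kappa=\frac{\lambda-\rho}m,\qquad P=\mathrm{Ric}-\rho g .$$
By [HPW2, §3],
$$\kappa\lambda>0,\qquad P(\nabla u)=0,\qquad |P|^2=m\kappa\operatorname{tr}P,\qquad |\nabla u|^2+\kappa u^2=\frac{\mu}{m-1}.$$
With $p=\rho/\kappa$ we have $\lambda=(m+p)\kappa$ and $\operatorname{tr}P=m\kappa(n-1-p)$.

Scale $g$ so that $\kappa=\pm1$. After scaling $u$, it is a function of some $r$ with $|\nabla r|=1$ off the critical set. The following table also defines $t$ and $\epsilon$.

| case | $u$ | $t$ | $\epsilon$ |
|---|---|---|---|
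| $\lambda>0$ | $\cos r$ | $\sin r$ | $1$ |
| $\lambda<0,\ \mu<0$ | $\cosh r$ | $\sinh r$ | $1$ |
| $\lambda<0,\ \mu=0$ | $e^r$ | $e^r$ | $0$ |
| $\lambda<0,\ \mu>0$ | $\sinh r$ | $\cosh r$ | $-1$ |

Let $s=\log t$, and let a dot denote $\partial_s=t\partial_t$. Put $c=(t_r/t)^2=\epsilon t^{-2}-\kappa$.

Identify the regular interior level sets by the flow of $\nabla r$, and let $g_s$ be their induced metrics. Their shape operator is $\mathsf S=(t_r/t)A$, where
$$A=I-\frac{P}{m\kappa}\quad\text{on }\nabla u^\perp .$$
The identities above and the contracted Codazzi equation give
$$\dot g_s=2g_s(A\cdot,\cdot),\qquad \operatorname{tr}A=|A|^2=p,\qquad \operatorname{div}_{g_s}A=0. \tag{1}$$
The Gauss and Riccati equations give $\mathrm{Ric}_s=\mathrm{Ric}+\partial_r\mathsf S+(\operatorname{tr}\mathsf S)\mathsf S$ for the Ricci endomorphism of $g_s$. Since $(t_r/t)_r=-\epsilon t^{-2}$, this reads
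$$\mathrm{Ric}_s=\lambda(I-A)+\epsilon(p-1)t^{-2}A+c\,\dot A. \tag{2}$$

**Solitons.** Suppose $\mathrm{Ric}+\nabla^2f=\lambda g$, with $\lambda\neq0$, $R$ constant and $f$ nonconstant. Then $\mathrm{Ric}(\nabla f)=0$, $|\mathrm{Ric}|^2=\lambda R$, and $f=\lambda r^2/2$ up to an additive constant [PW]. Equations (1) and (2) hold with
$$\kappa=\rho=0,\qquad\epsilon=1,\qquad t=r,\qquad A=I-\mathrm{Ric}/\lambda,\qquad p=n-1-R/\lambda .$$
Sections 3 and 4 include this case.

We use two known facts.

**(F1)** If $\epsilon=1$, then $N=\{r=0\}$ is a nonempty, properly embedded submanifold of dimension $k=n-1-p$, and $r$ is the distance to $N$. Along $N$, the Ricci endomorphism equals $\lambda$ on $TN$ and $\rho=p\kappa$ on the normal bundle. See [W], [HPW2, §3], [CRS, §3] and [FG].

**(F2)** If $\nabla\mathrm{Ric}=0$ on a nonempty open set, then $M$ is rigid. Indeed, $g$ is real analytic in the interior ([HPW1, Prop. 2.4], and [I] for solitons), so $\nabla\mathrm{Ric}=0$ everywhere. A nontrivial simply connected quasi-Einstein manifold with harmonic curvature is rigid [HPW2, corollary to Thm. 1.11]. For solitons, the de Rham theorem splits the universal cover into a $\lambda$-Einstein factor and a factor with $\nabla^2f=\lambda g$, which is Euclidean.

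If $p=0$, then $A=0$ by (1), so $g$ is locally the product of an interval and a $\lambda$-Einstein metric. If $p=n-1$, then $A=I$ and $g$ is Einstein. Both cases are rigid, and by (1) they are exactly the $T$-flat cases.

## 3. The local rigidity criterion

In this section $\epsilon=1$ and $k,p\ge1$. The use of the square identity (3), Walczak's formula and the second variation at the round sphere follows [L+]. The difference is that we average over one normal sphere at a time and show that the remaining divergence term is negligible.

### 3.1. An identity on each normal sphere

Let $\pi:\Sigma\to U$ be the unit normal bundle over a relatively compact open set $U\subset N$. For small $r$, regard $g_s$ as a metric on $\Sigma$ through $\nu\mapsto\exp(r\nu)$.

The normal connection splits $T\Sigma=\pi^*TN\oplus\mathcal V$, where $\mathcal V=\ker d\pi$. For $X\in\pi^*TN$ and $Y\in\mathcal V$ write
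$$g_s(X+Y,X+Y)=\gamma(X,X)+t^2\hat g(Y+\beta X,Y+\beta X).$$
Let $h=h(\nu)$ be minus the Weingarten operator of $N$ in the direction $\nu$. In a parallel frame, the Jacobi fields determined by $X$ and $Y$ are $X+rhX+O(r^2)$ and $rY+O(r^3)$. Hence $\gamma,\hat g,\beta$ are smooth up to $t=0$, and
$$\gamma=g_N+2t\,g_N(h\cdot,\cdot)+O(t^2),\qquad \hat g=g_{S^p}+O(t^2),\qquad \beta=O(t).$$
All remainders below are Taylor remainders of smooth functions. They may therefore be differentiated along $\Sigma$ and by $t\partial_t$.

The orthogonal complement $\mathcal H=\{X-\beta X\}$ of $\mathcal V$ is identified with $\pi^*TN$. By (1), the blocks of $A$ are
$$A_{\mathcal H}=\tfrac12\gamma^{-1}\dot\gamma,\qquad A_{\mathcal V}=I+\tfrac12\hat g^{-1}\dot{\hat g},\qquad b=\tfrac12\dot\beta:\mathcal H\to\mathcal V .$$
In the metric $g_s$ we have $|b|^2=\frac14t^2|\dot\beta|^2_{\gamma,\hat g}$.

Let $d\theta$ be the round measure on the fibres. Since $\operatorname{tr}A=p$, the volume measure of $g_s$ is $t^p\,dv_N\,d\theta$. Define $w$ by $e^{2w}=\det(g_N^{-1}\gamma)$. Then
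$$dv_{\hat g}=e^{-w}d\theta,\qquad \operatorname{tr}A_{\mathcal V}=p-\dot w .$$
Let $\Pi$ be the orthogonal projection onto $\mathcal V$. From $|A|^2=p$ we get
$$2\dot w=|A-\Pi|^2=|A_{\mathcal H}|^2+|A_{\mathcal V}-I|^2+2|b|^2. \tag{3}$$
In particular $\operatorname{tr}A_{\mathcal H}=\dot w=O(t^2)$. So $\operatorname{tr}h=0$, and $N$ is minimal.

Let $\langle\cdot\rangle$ denote the $d\theta$-average over a fibre, and let $D$ denote differentiation along the fibre. Let $\mathcal I=\frac12[\cdot,\cdot]^{\mathcal V}$ be the integrability tensor of $\mathcal H$. Put
$$\zeta(X)=\operatorname{div}_{S^p}(\beta X)+(X-\beta X)w,\qquad X\in TN .$$

**Lemma 4.** *At every point of $U$,*
$$\begin{aligned}
\Big\langle&\mathrm{Scal}_{\hat g}-p(p-1)+(p-1-\lambda t^2)\dot w+(1-\kappa t^2)(\ddot w+2|b|^2)\\
&+|Dw|^2-\tfrac14|D\gamma|^2+t^2|\mathcal I|^2\Big\rangle+t^2\operatorname{div}_N\langle\gamma^{-1}\zeta\rangle=0 .
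\end{aligned}\tag{4}$$
*The norms of $Dw$ and $D\gamma$ are taken with $\hat g$ and $\gamma$. The other norms are taken with $g_s$.*

*Proof.* We have $\dot\Pi=2b$ on $\mathcal H$ and $\dot\Pi=0$ on $\mathcal V$. Differentiating $\operatorname{tr}(A\Pi)=p-\dot w$ gives $\operatorname{tr}(\dot A\Pi)=-\ddot w-2|b|^2$. So (2) yields
$$t^2\operatorname{tr}_{\mathcal V}\mathrm{Ric}_s=p(p-1)-(p-1-\lambda t^2)\dot w-(1-\kappa t^2)(\ddot w+2|b|^2).$$

Let $\mathrm{II}$ and $H$ denote the symmetrized second fundamental forms of the two distributions and their traces. Walczak's formula [Wa] states that the sum of the mixed sectional curvatures equals
$$\operatorname{div}(H_{\mathcal V}+H_{\mathcal H})+|H_{\mathcal V}|^2+|H_{\mathcal H}|^2-|\mathrm{II}_{\mathcal V}|^2-|\mathrm{II}_{\mathcal H}|^2+|\mathcal I|^2 .$$
Together with the Gauss equation of the fibres, it gives
$$\operatorname{tr}_{\mathcal V}\mathrm{Ric}_s=t^{-2}\mathrm{Scal}_{\hat g}+\operatorname{div}(H_{\mathcal V}+H_{\mathcal H})+|H_{\mathcal H}|^2-|\mathrm{II}_{\mathcal H}|^2+|\mathcal I|^2 .$$
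For $Y\in\mathcal V$ we have $g_s(\mathrm{II}_{\mathcal H},Y)=-\frac12D_Y\gamma$. Hence $t^2|\mathrm{II}_{\mathcal H}|^2=\frac14|D\gamma|^2$ and $t^2|H_{\mathcal H}|^2=|Dw|^2$. Differentiating the fibre measure $e^{-w}d\theta$ along $X-\beta X$ gives $H_{\mathcal V}=\gamma^{-1}\zeta$.

Finally, $\langle\operatorname{div}Z\rangle=\operatorname{div}_N\langle d\pi Z\rangle$ for every vector field $Z$ on $\Sigma$. This follows by testing against functions pulled back from $U$, because the volume measure is $t^pdv_Nd\theta$. Since $H_{\mathcal H}$ is vertical, averaging proves (4). ∎

### 3.2. Proof of Theorem 2

Suppose $h=0$ over $U$. Then $\gamma-g_N$, $\hat g-g_{S^p}$ and $t\beta$ are all $O(t^2)$. Assume that they do not all vanish to infinite order over $U$, and let $\ell\ge2$ be the lowest order that occurs. Modulo $O(t^{\ell+1})$, write
$$\gamma=g_N+2t^\ell\phi,\qquad \hat g=g_{S^p}+2t^\ell q,\qquad t\beta=t^\ell\chi .$$
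By (3), $\dot w=t^{2\ell}\mathcal E+O(t^{2\ell+1})$, where
$$\mathcal E=\tfrac12\ell^2(|\phi|^2+|q|^2)+\tfrac14(\ell-1)^2|\chi|^2\not\equiv0 .$$
Thus $0\le w=O(t^{2\ell})$, and $q$ is trace-free. We estimate the terms of (4) modulo $O(t^{2\ell+1})$.

*The divergence term.* We have $\zeta=\operatorname{div}_{S^p}\beta+O(t^{2\ell})$. The first summand is $O(t^{\ell-1})$ and has average zero. Since $\gamma^{-1}=g_N^{-1}+O(t^\ell)$, we obtain $\langle\gamma^{-1}\zeta\rangle=O(t^{2\ell-1})$. So the last term of (4) is $O(t^{2\ell+1})$.

*The scalar curvature term.* The metric $\tilde g=e^{2w/p}\hat g$ has volume measure $d\theta$. The conformal change formula gives
$$\langle\mathrm{Scal}_{\hat g}\rangle=\langle\mathrm{Scal}_{\tilde g}\rangle+2(p-1)\langle w\rangle+O(t^{2\ell+1}).$$
The round metric is critical for the total scalar curvature among metrics with volume measure $d\theta$. The second variation formula [B, Ch. 4.G] gives
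$$\langle\mathrm{Scal}_{\tilde g}\rangle=p(p-1)+t^{2\ell}\big\langle2|\operatorname{div}q|^2-|\nabla q|^2-2|q|^2\big\rangle+O(t^{2\ell+1}),$$
with derivatives taken on the round sphere. For $p=1$ these statements are trivial.

Dropping nonnegative terms in (4), we get
$$(2\ell+p-1)\langle\mathcal E\rangle\le\big\langle|D\phi|^2+|\nabla q|^2+2|q|^2\big\rangle. \tag{5}$$

On a normal space, $y=t\nu$ is a smooth coordinate. The tensor $\gamma^{-1}$ is smooth in $y$, being the restriction of the cometric of $g$ to $\pi^*T^*N$. The tensor $t^2(\hat g-g_{S^p})$ is also smooth in $y$, being the difference of the smooth metrics $dr^2+t^2\hat g$ and $dr^2+t^2g_{S^p}$.

Extend $q$ by zero in the radial direction. It follows that the components of $\phi$, and the Cartesian components $q_{ij}$, are restrictions of homogeneous polynomials of degree $\ell$. Moreover $\sum|Dq_{ij}|^2=|\nabla q|^2+2|q|^2$.

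On such polynomials the eigenvalues of $-\Delta_{S^p}$ are at most $\ell(\ell+p-1)$. So the right side of (5) is at most $\frac2\ell(\ell+p-1)\langle\mathcal E\rangle$. But
$$2\ell+p-1-\tfrac2\ell(\ell+p-1)=2(\ell-1)+(p-1)\big(1-\tfrac2\ell\big)>0 .$$
Hence $\mathcal E\equiv0$, a contradiction.

Jacobi fields of an analytic metric are analytic in $r$. Therefore $\gamma=g_N$, $\hat g=g_{S^p}$ and $\beta=0$ for small $t$. Now (4) gives $\mathcal I=0$, so the normal connection is flat. Locally $g$ is the product $g_N+(dr^2+t^2g_{S^p})$. Since $A=\Pi$, the Ricci endomorphism equals $\lambda$ and $\rho$ on the two factors. By (F2), $M$ is rigid.

For the last assertion, suppose $h(\nu)\ne0$ for some $\nu$. Along the corresponding geodesic,
$$A_{\mathcal H}=th+O(t^2),\qquad A_{\mathcal V}=I+O(t^2),\qquad \operatorname{tr}A_{\mathcal V}=p-\tfrac12t^2|h|^2+O(t^3).$$
The spectra of these two blocks are separated and $|b|=O(t^2)$. So the eigenvalues of $A$ agree with those of the blocks up to $O(t^4)$.

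Since $h$ is trace-free, $A$ has a small positive eigenvalue, a small negative eigenvalue, and an eigenvalue slightly below $1$. Together with the radial eigenvalue $\rho$, which corresponds to $1$, this gives four distinct Ricci eigenvalues. Also $\operatorname{tr}A^3=p-\frac32t^2|h|^2+O(t^3)$, so $\operatorname{tr}(\mathrm{Ric}^3)$ is not constant. Either hypothesis therefore forces $h\equiv0$. ∎

## 4. Proof of Theorem 1

Let $n=4$, $\lambda<0$ and $\epsilon=1$, so that $k+p=3$. The cases $k=0$ and $k=3$ were treated in Section 2. If $k=1$, the minimal curve $N$ is a geodesic, so the proof of Theorem 2 would produce a one-dimensional factor with Ricci curvature $\lambda\ne0$. This is impossible.

There remains the case $k=2$, $p=1$. Here $\kappa=\lambda/(m+1)$, or $\kappa=0$ for solitons. By Section 3 it suffices to prove $h\equiv0$. The explicit list in (a) then follows from the list of rigid manifolds in [HPW2, §2], and (b) follows from (F2).

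The computations below are local on $N$. We may therefore replace $N$ by the universal cover of one of its components. It is a complete surface, and we orient its tangent and normal bundles. Let $J$ be rotation by $\pi/2$ in $TN$, and let $K$ be the Gauss curvature of $N$.

A prime denotes $\partial_\theta$ on the normal circles. The symbols $\nabla$ and $\operatorname{div}$ now refer to the Levi-Civita connection of $N$. Tensors that depend on $\nu$ are differentiated along the horizontal lifts given by the normal connection.

### 4.1. The geometry along $N$

For trace-free symmetric endomorphisms of $TN$ put $y\cdot z=\frac12\operatorname{tr}(yz)$. Let $a=h\cdot h$, so that $h^2=aI$. By (3), $w=\frac12at^2+O(t^3)$.

The normal disc at a point of $N$ has the metric $dr^2+j^2d\theta^2$, where
$$j=te^{-w}=r-\tfrac16(\kappa+3a)r^3+O(r^4).$$
So the normal plane has sectional curvature $\kappa+3a$. In particular, **$a$ does not depend on $\theta$**. It is a smooth function on $N$.

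The traces of $\mathrm{Ric}$ over the tangent and normal planes are $2\lambda$ and $2\kappa$. Subtracting them shows that the tangent plane has sectional curvature $\lambda+3a$. Since $\det h=-a$ for every unit normal, the Gauss equation gives
$$K=\lambda+a. \tag{6}$$

Suppose, for a contradiction, that $\{a>0\}$ is nonempty, and let $G$ be one of its components. Since $h$ is linear in $\nu$ and has norm independent of $\theta$, we have $h''=-h$ and $h'=\pm Jh$ over $G$. Orient the normal bundle so that
$$h'=-Jh\quad\text{over }G .$$
Let $\vartheta$ be the normal connection form on $\Sigma$, with $\vartheta(\partial_\theta)=1$. Define the function $F$ on $N$ by $d\vartheta=\pi^*(F\,dv_N)$.

Put $\delta=\operatorname{div}h$. Then $\delta'=-J\delta$. So the function $|\delta|^2$ and the vector field $h\delta$ do not depend on $\theta$.

### 4.2. A pointwise inequality

**Proposition 5.** *On $G$,*
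$$\Delta a+\operatorname{div}(h\delta)+3|\delta|^2+F^2-5Fa+15a^2+(3\lambda+\kappa)a\le0. \tag{7}$$

*Proof.* We compute the coefficient of $t^4$ in (4).

**Step 1: expansions.** Regard $\beta$ as a scalar-valued form on $\pi^*TN$, and identify forms with vectors using $g_N$. Write
$$g_s=\gamma+j^2(\vartheta+\beta)^2,\qquad \gamma=e^w g_N(e^{2z}\cdot,\cdot),$$
where $z$ is symmetric and trace-free, and
$$z=th+t^2z_2+t^3z_3+O(t^4),\qquad \beta=t\beta_1+O(t^2).$$
Put $Z_s=\frac12e^{-2z}\partial_se^{2z}$ and $Z_\theta=\frac12e^{-2z}\partial_\theta e^{2z}$. Then $A_{\mathcal H}=\frac12\dot wI+Z_s$. We use the series
$$\tfrac12e^{-2z}\partial e^{2z}=\partial z-[z,\partial z]+\tfrac23[z,[z,\partial z]]+O(t^4).$$
Here $[z,\dot z]=O(t^3)$, $[h,h']=2aJ$ and $[h,[h,h']]=4ah'$. Writing "sym" for the $g_N$-symmetric part, we get
$$\begin{aligned}
\operatorname{sym}Z_s&=\dot z+O(t^4),&\operatorname{tr}Z_s^2&=2\dot z\cdot\dot z+O(t^5),\\
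\operatorname{sym}Z_\theta&=z'+\tfrac83at^3h'+O(t^4),&\operatorname{tr}Z_\theta^2&=2z'\cdot z'+\tfrac83a^2t^4+O(t^5).
\end{aligned}\tag{8}$$

Let $\nabla^s$ be the Levi-Civita connection of $g_s$, and let $V=j^{-1}\partial_\theta$. Put $\mathbf k=\nabla^s_VV$, and $\mathcal BX=\nabla^s_XV$ for $X\in\mathcal H$. Then
$$\mathbf k=\gamma^{-1}\zeta=t\beta_1'+O(t^2),\qquad \mathcal B=j^{-1}\big(\tfrac12w'I+Z_\theta\big)+\Omega J_\gamma .$$
Here $J_\gamma=Je^{2z}$ is the rotation for $\gamma$. The skew part of $\mathcal B$ comes from differentiating $V^\flat=j(\vartheta+\beta)$, which gives
$$\Omega=\tfrac12tF+O(t^2),\qquad |\mathcal I|^2=2\Omega^2 .$$
In particular $\mathcal B=O(1)$.

For a horizontal field $Y$ we have $(\nabla^s_VY)^{\mathcal H}=j^{-1}Y'+\mathcal BY$. In horizontal directions, the horizontal part of $\nabla^s$ is $\nabla+O(t)$, by Koszul's formula.

**Step 2: the equation $\operatorname{div}_{g_s}A=0$.** View $b$ as the horizontal vector $\frac12j\gamma^{-1}\dot\beta=\frac12t^2\beta_1+O(t^3)$. Then
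$$A=(1-\dot w)V\otimes V+(b\otimes V+V\otimes b)+A_{\mathcal H}.$$
Modulo $O(t^2)$, the divergences of these three summands have horizontal parts $t\beta_1'$, $\frac12t\beta_1'$ and $t\delta$. Therefore
$$\beta_1'=-\tfrac23\delta. \tag{9}$$
So $\beta_1$ is $\frac23\delta'$ plus a term independent of $\theta$, and
$$C_1:=\langle|\beta_1|^2\rangle\ge\tfrac49|\delta|^2. \tag{10}$$
Also $\zeta=\beta'+\frac12t^2\,da+O(t^3)$, $\langle\beta'\rangle=0$ and $\gamma^{-1}=I-2th+O(t^2)$. Hence
$$\langle\gamma^{-1}\zeta\rangle=t^2\big(\tfrac43h\delta+\tfrac12\nabla a\big)+O(t^3). \tag{11}$$

**Step 3: the trace-free horizontal part of (2).** On $\mathcal H$, the Riccati equation along $V$ reads
$$R^s(\cdot,V)V=(\nabla^s\mathbf k)^{\mathcal H}-\mathbf k\otimes\mathbf k-j^{-1}\mathcal B'-\mathcal B^2 .$$
Since $\dim\Sigma=3$, this endomorphism has the same trace-free part as the horizontal block of $\mathrm{Ric}_s$.

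Using $J_\gamma'=2J_\gamma Z_\theta$, we find that the $\gamma$-symmetric trace-free part of $j^{-1}\mathcal B'+\mathcal B^2$ is
$$j^{-1}(j^{-1}Z_\theta)'+j^{-2}w'Z_\theta+2j^{-1}\Omega J_\gamma Z_\theta=t^{-2}(e^{2w}Z_\theta)'+tFh+O(t^2).$$
In the last step we used $Jh'=h$.

The horizontal block of $\dot A$ is $\partial_sA_{\mathcal H}+2b\otimes b=\partial_sA_{\mathcal H}+O(t^4)$. Thus (2) gives
$$(1-\kappa t^2)\dot Z_s-\lambda t^2Z_s+(e^{2w}Z_\theta)'+t^3Fh=t^3(\nabla\beta_1')^\circ+O(t^4),$$
where $^\circ$ denotes the symmetric trace-free part. Take symmetric parts, and use (8) and $e^{2w}=1+at^2+O(t^3)$. The coefficients of $t^2$ and $t^3$ give
$$z_2''+4z_2=0,\qquad z_3''+9z_3=\big(\lambda+\kappa+\tfrac{11}3a-F\big)h+(\nabla\beta_1')^\circ. \tag{12}$$

Put $C_2=\langle z_2\cdot z_2\rangle\ge0$ and $C_3=\langle h\cdot z_3\rangle$. Pair the second equation of (12) with $h$ and average. Using $h''=-h$, equation (9) and $\operatorname{tr}(h\nabla\delta)=\operatorname{div}(h\delta)-|\delta|^2$, we obtain
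$$8C_3=(\lambda+\kappa)a+\tfrac{11}3a^2-Fa-\tfrac13\operatorname{div}(h\delta)+\tfrac13|\delta|^2. \tag{13}$$

**Step 4: the identity (4).** Equation (3) now reads $\dot w=\frac12\operatorname{tr}Z_s^2+|b|^2+\frac34\dot w^2$. So the coefficient of $t^4$ in $\langle\dot w\rangle$ is
$$4C_2+6C_3+\tfrac14C_1+\tfrac34a^2 .$$
Moreover $w'=O(t^3)$, so
$$|Dw|^2-\tfrac14|D\gamma|^2=-e^{2w}\operatorname{tr}Z_\theta^2+O(t^6).$$
By (8), (11) and (12), the terms of (4) contribute as follows.

| term | coefficient of $t^4$ |
|---|---|
| $\langle(1-\kappa t^2)(\ddot w+2\lvert b\rvert^2)-\lambda t^2\dot w\rangle$ | $16C_2+24C_3+\frac32C_1+3a^2-(\lambda+2\kappa)a$ |
| $-\langle e^{2w}\operatorname{tr}Z_\theta^2\rangle$ | $-8C_2-4C_3-\frac{14}3a^2$ |
| $t^2\langle\lvert\mathcal I\rvert^2\rangle$ | $\frac12F^2$ |
| $t^2\operatorname{div}\langle\gamma^{-1}\zeta\rangle$ | $\frac43\operatorname{div}(h\delta)+\frac12\Delta a$ |

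Their sum is zero. Multiply it by $2$ and substitute (13):
$$16C_2+3C_1+\tfrac53|\delta|^2+\Delta a+\operatorname{div}(h\delta)+F^2-5Fa+15a^2+(3\lambda+\kappa)a=0 .$$
Now (10) and $C_2\ge0$ give (7). ∎

For $\lambda>0$ and compact $N$ one could finish by integration, as is done with the Bochner identity of [H]. In our case the last term of (7) has the wrong sign and $N$ may be noncompact, so a different argument is needed.

### 4.3. The second fundamental form has no zeros

Over $G$, the tensors $h$ and $Jh$ span the trace-free symmetric endomorphisms. Hence
$$\nabla h=\xi\otimes h+\eta\otimes Jh,\qquad \xi=\tfrac12\,d\log a .$$
The one-form $\eta$ is independent of $\theta$, because $h'=-Jh$. It is therefore globally defined on $G$.

On $\Sigma$, the full covariant derivative of $h$ is $\xi\otimes h+(\eta-\vartheta)\otimes Jh$. On a positive orthonormal basis, the curvature of $N$ acts on $h$ as $[-KJ,h]=-2KJh$. Thus $d(\eta-\vartheta)=-2K\,dv_N$.

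Put $X=-J\eta$. By (6),
$$\operatorname{div}X=F-2K=F-2\lambda-2a. \tag{14}$$
Furthermore $\delta=h(\xi+X)$, so $h\delta=a(\xi+X)$ and $|\delta|^2=a|\xi+X|^2$. Dividing (7) by $a$ gives
$$\operatorname{div}(3\xi+X)+Q+\frac{F^2}a-5F+15a+3\lambda+\kappa\le0, \tag{15}$$
where $Q=9|\xi|^2+8g_N(\xi,X)+3|X|^2$. We use two ways of completing the square:
$$Q=\tfrac{11}3|\xi|^2+3\big|X+\tfrac43\xi\big|^2=\tfrac{11}{20}|\xi-X|^2+\tfrac1{20}|13\xi+7X|^2. \tag{16}$$

Insert (14) into (15). Since $F^2/a-4F+13a\ge0$, the first form of $Q$ gives
$$3\operatorname{div}\xi+\tfrac{11}3|\xi|^2\le-\lambda-\kappa .$$
Equivalently, $v=a^{11/18}$ satisfies $\Delta v\le\frac{11}{27}|\lambda+\kappa|\,v$ on $G$.

Suppose $G\ne N$. Choose a small geodesic ball in $G$ whose boundary meets $\partial G$ at a point $x_0$. Then $v(x_0)=0$. By Hopf's boundary lemma, $v$ grows at least linearly along the inward radius from $x_0$. But $a$ is smooth and nonnegative, so $a=O(d(x_0,\cdot)^2)$ and $v=O(d(x_0,\cdot)^{11/9})$. This contradiction shows that $G=N$.

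### 4.4. The spectral contradiction

The vector field $W=\xi-X$ is now smooth on the complete surface $N$. Write $3\xi+X=3W+4X$ in (15), and use (14):
$$3\operatorname{div}W+Q+\Big(\frac{F^2}a-F+7a\Big)-5\lambda+\kappa\le0 .$$
The bracket is nonnegative, and $\kappa\ge-|\lambda|/2$. The second form of $Q$ in (16) gives
$$3\operatorname{div}W+\tfrac{11}{20}|W|^2+\tfrac92|\lambda|\le0 .$$
Multiply by $\psi^2$, where $\psi\in C_c^\infty(N)$, and integrate by parts:
$$\tfrac92|\lambda|\int_N\psi^2\le\int_N\Big(6|\psi||W||\nabla\psi|-\tfrac{11}{20}\psi^2|W|^2\Big)\le\tfrac{180}{11}\int_N|\nabla\psi|^2 .$$
Hence the bottom of the spectrum of $N$ is at least $\frac{11}{40}|\lambda|$.

On the other hand, $K\ge-|\lambda|$ by (6). By Cheng's theorem [Ch], the bottom of the spectrum of a complete surface with $K\ge-|\lambda|$ is at most $\frac14|\lambda|$. Since $\frac{11}{40}>\frac14$, this is a contradiction. Therefore $a\equiv0$, and Theorem 1 follows. ∎

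## 5. Proof of Theorem 3

At a regular point, the hypothesis says that either $A$ is scalar, or $A$ has the eigenvalue $1$ with multiplicity at least $n-2$. Since $\operatorname{tr}A=|A|^2$, we have $A=0$, $A=I$, or $A=I-e\otimes e$ for a unit vector $e$. The constant $p$ determines which alternative holds. The first two are the rigid $T$-flat cases. Assume the third, so that $p=n-2$.

**A Bochner identity.** The tensor $A$ is divergence-free and has constant trace. So the first variation formula for the Ricci tensor [B, 1.174] gives
$$\operatorname{tr}(A\,\partial_s\mathrm{Ric}_s)=|\nabla^sA|^2-2\sum_{i\ne l}K_{il}a_ia_l .$$
Here the $a_i$ are the eigenvalues of $A$, the $K_{il}$ are the sectional curvatures of $g_s$ in an eigenbasis, and we used that $|A|$ is constant.

By (1) and (2), we have $\operatorname{tr}(A\,\mathrm{Ric}_s)=\epsilon p(p-1)t^{-2}$ and $\operatorname{tr}(\dot A\,\mathrm{Ric}_s)=c|\dot A|^2$. Differentiating the first of these identities gives
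$$|\nabla^sA|^2+c|\dot A|^2=2\sum_{i\ne l}K_{il}a_ia_l-2\epsilon p(p-1)t^{-2}. \tag{17}$$

Since $A^2=A$, we have $g_s(\dot Ae,e)=0$. So (2) gives $\mathrm{Ric}_s(e,e)=\lambda$ and $\mathrm{Scal}_{g_s}=\lambda+\epsilon p(p-1)t^{-2}$. The sum in (17) equals $\mathrm{Scal}_{g_s}-2\mathrm{Ric}_s(e,e)$. Therefore
$$2|\nabla^se|^2+c|\dot A|^2=-2\lambda .$$

The equation $\operatorname{div}A=0$ says that $e$ is geodesic and divergence-free. The traced Riccati equation along $e$ then gives
$$-\lambda=\operatorname{tr}\big((\nabla^se)^2\big)\le|\nabla^se|^2,$$
with equality exactly when $\nabla^se$ is symmetric. Since $c>0$, we conclude that
$$\dot A=0,\qquad \nabla^se\text{ is symmetric},\qquad |\nabla^se|^2=-\lambda .$$
In particular $\lambda<0$. The Ricci eigenline spanned by $e$ is not parallel, so $M$ is not rigid. If $\mu<0$, then $N$ is a minimal curve, and Theorem 2 gives a contradiction. Hence $\mu\ge0$.

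**The form of the metric.** The flow of $\nabla r$ gives $M=\mathcal J\times\Sigma$, where the level set $\Sigma$ is complete and simply connected. So $e$ is globally defined and is the gradient of a function $x$ on $\Sigma$. Its flow gives $\Sigma=\mathbb R\times L$. As $\dot A=0$, we have $g_s=dx^2+t^2g_x$ with $g_x$ independent of $s$.

The endomorphism $S=\frac12g_x^{-1}\partial_xg_x$ is trace-free. Hence
$$\mathrm{Ric}_s(e,e)=-|S|^2,\qquad \mathrm{Ric}_s(e,\cdot)|_{TL}=\operatorname{div}_{g_x}S,\qquad \mathrm{Ric}_s|_{TL}=t^{-2}\mathrm{Ric}_{g_x}-\partial_xS .$$
Therefore (2) holds for all $t$ if and only if
$$|S|^2=-\lambda=m+n-2,\qquad \operatorname{div}_{g_x}S=0,\qquad \partial_xS=0,\qquad \mathrm{Ric}_{g_x}=\epsilon(n-3)I .$$
This is the stated form.

**The converse.** Such data satisfy (1) and (2). Reading the Gauss, Codazzi and Riccati equations backwards gives
$$\mathrm{Ric}=-(n-2)g-m\,dx^2,\qquad \nabla^2u=u\,(g-dx^2).$$
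So $g$ is quasi-Einstein with constant scalar curvature. It is complete because $g_0$ is complete and $S$ is bounded. It is not rigid because $\partial_x$ is not parallel.

**Existence.** A nonzero trace-free $S$ requires $n\ge4$. For $\epsilon=0$ and $n\ge4$, take $L=\mathbb R^{n-2}$ and $S$ constant.

For $\epsilon=-1$ and $n\ge5$, choose real numbers with $\sum_{i=1}^{n-3}\sigma_i=0$ and $\sum_{i=1}^{n-3}\sigma_i^2=m+n-2$, and set
$$g=dr^2+dx^2+\cosh^2r\,\Big(d\tau^2+e^{2\tau}\sum_{i=1}^{n-3}e^{2\sigma_ix}dy_i^2\Big),\qquad u=\sinh r,\quad r\ge0 .$$
Each $g_x$ is hyperbolic. The tensor $S=\operatorname{diag}(0,\sigma_1,\dots,\sigma_{n-3})$ has divergence $-(\sum\sigma_i)\,d\tau=0$.

Finally, let $n=4$. Then $S$ is the real part of a holomorphic quadratic differential of constant nonzero length on the surface $L$. This forces $L$ to be flat, so $\epsilon=0$. ∎
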